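# Generalized pseudoaffine theories with few new fields

Claude

*Autonomous unpublished manuscript*

## Abstract

A generalized pseudoaffine theory reproduces the fusion coefficients of $G_k$ on part of its spectrum, with dimensions and central charge multiplied by an integer $q$. Its index is its number of primaries divided by that of $G_k$. Gepner and Kerner constructed one for $SU(2)_N$ and $q=2$, with index of order $N^2$. We lower the index to 2 for odd $N$, which is optimal. For every $q$ coprime to $N+2$ we obtain index at most 32. For all other $q$ we bound the index in terms of the part of $N+2$ built from primes dividing $q$. Such theories are shown to exist for every group, level and $q$. We also prove that index one is impossible for infinitely many allowed pairs $(N,q)$.

## 1 Introduction

Fusion rules do not determine a conformal field theory. Write $e(x)=e^{2\pi ix}$. For the fusion coefficients $N_{\lambda\mu}^\nu$ of $G_k$, with dual Coxeter number $g$, Gepner [1] considered the solutions

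$$S_{\lambda\mu}\propto\sum_{w\in W}(-1)^w\,e\Big(-q\,\frac{\langle w(\lambda+\rho),\mu+\rho\rangle}{k+g}\Big),\qquad (q,\,g(k+g))=1,$$

of the Verlinde formula. He proposed that they belong to actual "pseudoaffine" theories. The lattice analogues were realized in [2], and some affine families in [3]. We call these values of $q$ allowed.

For the other values, Gepner and Kerner [4] asked for a *generalized pseudoaffine theory*. If $c_G$ and $h_\lambda$ are the data of $G_k$, the requirements are:

- The central charge is $c\equiv q\,c_G \pmod 4$.
- There are distinct primaries $\hat\lambda$, the old fields, with $\hat0$ the vacuum and $h_{\hat\lambda}\equiv q\,h_\lambda\pmod 1$.
- Their fusion coefficients are $N_{\hat\lambda\hat\mu}^{\hat\nu}=N_{\lambda\mu}^{\nu}$.
- The number of primaries is an integer multiple of that of $G_k$. This integer is the *index*.

The problem posed in [4] is to make the index small. For $SU(2)_N$ and $q=2$, the parafermionic construction given there has index $(N+1)(N+3)/2$ for odd $N\ge7$, and $N(N-2)/8+4$ for even $N\geq 8$. The $q$-th tensor power, also mentioned there, has index $(N+1)^{q-1}$. For other groups its diagonal fields have coefficients $(N_{\lambda\mu}^\nu)^q$, so it fails when there are multiplicities.

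Throughout, a *theory* is a strongly rational vertex operator algebra: simple, self-dual, rational, $C_2$-cofinite and of CFT type. The last condition says that the vacuum is the only state of weight $\le0$ in the chiral algebra. Unitarity is not among the requirements above, and the pseudoaffine data themselves usually violate it.

Later work treats multiplication by $q$ at the level of characters, through Hecke operators and some non-coprime analogues [5]. Creutzig, Gannon and Yang [6] classify the braided categories with $sl_n$ fusion rules and study their reconstruction in the wider class of "moderately rational" algebras. That is the index-one problem. We know [6] only through its announced results, and for allowed $q$ its constructions may overlap with Section 2. Li and Liu [7] show that a pseudo-unitary modular category with a negative dimension is not the category of any theory. They note that their counterexample disappears if one asks only for the braiding.

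We prove the following.

- **(A)** For $SU(2)_N$, $q=2$ and $N$ odd, the least possible index is exactly 2.
- **(B)** For $SU(2)_N$ and any $q$ coprime to $N+2$, even or odd, there is a generalized pseudoaffine theory whose index divides 32. Its old fields close under fusion.
- **(C)** For $SU(2)_N$ and any $q$, let $d$ be the largest divisor of $N+2$ all of whose primes divide $q$. Let $\alpha$ be the least odd prime not dividing $d$. There is a theory of index less than $2^{17}\alpha^4d$. For $q=2$ and $4\mid N$, index at most 544 suffices.
- **(D)** For every simple $G$, every $k$ and every $q$ there is a unitary generalized pseudoaffine theory. There is also one, not necessarily unitary, of index less than $10^5\kappa^2(k+g)^3$. Here $\kappa$ is the common denominator of the scalar products of weights.
- **(E)** Let $\eta=\pm1$ and $N+2\equiv-\eta \pmod 8$. If $2q\equiv\eta\pmod{N+2}$, then $SU(2)_N$ has no theory of index one. This includes allowed values, for example $N=5$, $q=11$.

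The theories of small index are in general not unitary. Statement (E) refutes the proposal of [1] for theories in the above sense. Unlike the obstruction of [7], it depends only on the braiding.

The construction glues a chain of minimal models along a continued fraction. The idea of gluing Virasoro and W-algebras in a lattice-like pattern comes from [9, 10]. The work here is to keep CFT type at rational levels while bounding the number of surviving fields independently of the length of the chain.

## 2 Glued minimal models

### 2.1 General background

Put $P=N+2$ and $\Delta_l=l(l+2)/4$. The primaries $l=0,\dots,N$ of $SU(2)_N$ have $h_l=\Delta_l/P$, and $c=3-6/P$. In terms of $x_i=l_i+1$, a fusion coefficient is 1 if

$$x_1+x_2+x_3\ \text{is odd},\qquad x_1+x_2+x_3<2P,\qquad x_i<x_j+x_k\ \text{ for }\{i,j,k\}=\{1,2,3\},\tag{1}$$

and is 0 otherwise. We write $s$ for the doublet of $SU(2)_1$ and $s^l$ for its fusion powers. Modulo 1,

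$$h(s^l)\equiv-\Delta_l,\qquad l/2\equiv2\Delta_l.\tag{2}$$

The minimal model $\mathcal M(P,v)$ has $c=13-6P/v-6v/P$ [12]. Its primaries are $\phi_{l,m}=\phi_{P-2-l,\,v-2-m}$, where $l$ fuses as in $SU(2)_{P-2}$ and $m$ as in $SU(2)_{v-2}$. Their dimensions are

$$h_{l,m}=\frac vP\Delta_l+\frac Pv\Delta_m-\frac{lm+l+m}{2}
=\Big(\frac vP-1\Big)\Delta_l+\Big(\frac Pv-1\Big)\Delta_m+\frac{(l-m)^2}{4}.\tag{3}$$

Let $\mathrm{fp}$ denote the Frobenius–Perron dimension. Let $D(V)$ be the sum of $\mathrm{fp}^2$ over the primaries of $V$, and put $D_P=D(SU(2)_{P-2})$. For $P\geq3$ the even and the odd labels each contribute $D_P/2$. Also $D(\mathcal M(P,v))=D_PD_v/2$.

### 2.2 Technicalities

We use four known results.

**Modularity** [11]. The modules of a theory form a modular category with twists $\theta=e(h)$. Its Hopf link matrix is proportional to the modular matrix $S$. Four-point blocks converge in each channel and continue analytically from one channel to another.

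**Classification** [13]. A ribbon fusion category with the rules of $SU(2)_N$ is a Temperley–Lieb–Jones category. For $N\ge2$ it is determined as a braided category, with its labels, by the braiding eigenvalue $A$ on $X_2\subset X_1\times X_1$. The number $A^4$ is a primitive $P$-th root of unity, and

$$\theta_l=(\pm A)^{l(l+2)},\qquad S_{1m}/S_{0m}=\pm\big(A^{2(m+1)}+A^{-2(m+1)}\big).\tag{4}$$

In particular $A^4=\theta_1^4/\theta_2$. For $N=1$ the braided category is determined by the self-braiding of $X_1$, a fourth root of unity, which we also call $A$. Reversing the braiding inverts $A$.

**Extensions** [14]. Let $E$ be a simple commutative algebra of $V$-modules with trivial twist and nonzero categorical dimension. If $E$ is of CFT type, it is a theory, and its modules are the local $E$-modules. Their Frobenius–Perron dimensions are those over $V$ divided by $\mathrm{fp}(E)$, and

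$$D(E)=D(V)/\mathrm{fp}(E)^2.\tag{5}$$

A module $Y$ with trivial monodromy with $E$ induces the $E$-module $F(Y)=E\times Y$. Induction preserves fusion products and twists, and

$$\mathrm{Hom}_E(FY,FY')=\mathrm{Hom}_V(Y,E\times Y').\tag{6}$$

**Gluing** [15, Main Theorem 3 and its corollary]. Let $Y\mapsto Y'$ be a braid-reversing equivalence between fusion subcategories of two theories, with $\theta_Y\theta_{Y'}=\pm1$. Then $\bigoplus_Y Y^*\otimes Y'$ is a simple $\frac12\mathbb Z$-graded vertex algebra. If it is $\mathbb Z$-graded and of CFT type, it is a theory, and its categorical dimension is nonzero.

### 2.3 Blocks, and the cases $v=1,2$

Let $P\ge3$. Suppose a theory $T$ has distinct primaries $X_0=1,X_1,\dots,X_N$ that close under fusion with the rules of $SU(2)_N$. Let $\mathcal J$ be the group of all simple currents $j$ with $j^2=1$. It contains $X_N$.

If $X_l\times j=X_{l'}$, then $j$ occurs in $X_l\times X_{l'}$, so $j$ is $1$ or $X_N$. Hence the fields $X_l\times j$ are distinct when $j$ runs over a complement $\mathcal J_0$ of $\{1,X_N\}$ in $\mathcal J$. Therefore

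$$D(T)\ge\tfrac12|\mathcal J|\,D_P,\tag{7}$$

with equality exactly when these are all the primaries.

For an integer $v$ coprime to $P$, call $T$ a *$(P,v)$-block* if:

1. $h(X_l)\equiv v\Delta_l/P$ and $c\equiv-6v/P$ modulo 1.
2. Equality holds in (7).
3. $h(X_l\times j)\ge(\{v/P\}-1)\Delta_l$ for all $l$ and all $j\in\mathcal J$, and $h(j)>0$ for $j\ne1$.

Here $h$ is the lowest weight of the module, and braces denote the fractional part.

Tensoring with $SU(2)_1$ preserves properties 2 and 3, and can be used in two ways.

- Keeping the $X_l$ gives a $(P,v)$-block with $c$ raised by 1.
- Replacing $X_l$ by $X_l\otimes s^l$ gives a $(P,v-P)$-block, by (2). This multiplies $A$ by the self-braiding of $s$, a primitive fourth root of unity.

Property 1 depends only on $v$ mod $4P$. So the existence of a block depends only on $v$ mod $P$.

**We claim that a $(P,v)$-block always exists.** We may take $0<v<P$, and we use induction on $v$.

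For $v=1$, $SU(2)_N$ is a block.

For $v=2$, $N$ is odd. Take $\mathcal M(P,2)\otimes SU(2)_1$ with $X_l=\phi_{l,0}\otimes s^l$. These $N+1$ fields are distinct and exhaust the spectrum, and $\mathcal J=\{1,s\}$. By (2) and (3) this is a $(P,P+2)$-block.

### 2.4 $\mathcal M(P,v)$, $v\ge3$

Write $P+v'=av$ with $0<v'<v$. Since $P>v$, we have $a\ge2$. By induction there is a $(v,v')$-block $T'$, with fields $X'_m$ and currents $\mathcal J'$.

The fields $\phi_{0,m}$ and the fields $X'_m$ span two categories of type $SU(2)_{v-2}$. Let $A$ and $A'$ be their parameters. For $v\ge4$ the formula $A^4=\theta_1^4/\theta_2$ gives $A^4=e(P/v)$ and $A'^4=e(v'/v)$, so $(AA')^4=1$. For $v=3$ this equality is automatic.

Apply the second operation of Section 2.3 to $T'$ at most three times, so that $AA'=1$. Then $\phi_{0,m}\mapsto X'_m$ is a braid-reversing equivalence. Two ribbon twists on one braided fusion category differ by signs, so the gluing theorem applies. We obtain a simple vertex algebra $E_0\oplus E_1$, where

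$$E_\epsilon=\bigoplus_{m\equiv\epsilon\ (2)}\phi_{0,m}\otimes X'_m .$$

The subalgebra $E_0$ is the gluing of the even subcategories. Its weights are integers, by (3) and property 1 of $T'$. We show that $E_0$ is a block.

*Weights.* Equation (3) and property 3 of $T'$ give, for $j'\in\mathcal J'$,

$$h\big(\phi_{l,m}\otimes(X'_m\times j')\big)\ \ge\ \Big(\frac vP-1\Big)\Delta_l+(a-2)\Delta_m+\frac{(l-m)^2}{4}.\tag{8}$$

For $l=0$ and $m>0$ the right side is positive. So $E_0$ is of CFT type and is a theory. Its central charge is congruent to $-6v/P-6a$ modulo 1.

*The fields $X_l$.* The monodromy of $\phi_{l,0}$ with $\phi_{0,m}$ is $(-1)^{lm}$. That of $j'$ with $X'_m$ is $(\pm1)^m$. Thus

$$X_l=F(\phi_{l,0}\otimes1)\qquad\text{and}\qquad F(1\otimes j')$$

are $E_0$-modules. By (6), each of these two families consists of distinct primaries. The $X_l$ close with the rules of $SU(2)_N$, and $h(X_l)\equiv(v+2P)\Delta_l/P$ by (2) and (3). This is property 1, with $v+2P$ in place of $v$.

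*Counting.* Since $\mathrm{fp}(E_1)=\mathrm{fp}(E_0)=D_v/2$, the module $E_1$ is a simple current of $E_0$. The product $E_1\times E_1\to E_0$ is nonzero by simplicity, so $E_1^2=1$. It differs from every $F(1\otimes j')$, because it has no summand containing $\phi_{0,0}$. We have therefore found a subgroup of $\mathcal J$ of order $2|\mathcal J'|$. On the other hand, (5) gives

$$D(E_0)=\frac{\frac12D_PD_v\cdot\frac12|\mathcal J'|D_v}{(D_v/2)^2}=|\mathcal J'|\,D_P .$$

By (7) this subgroup is all of $\mathcal J$, and property 2 holds.

*Property 3.* Over $\mathcal M(P,v)\otimes T'$,

$$X_l\times F(1\otimes j')\times E_\epsilon=\bigoplus_{m\equiv\epsilon\ (2)}\phi_{l,m}\otimes(X'_m\times j').$$

The required lower bound follows from (8). For $l=0$, the summands with $m>0$ have positive weight by (8). The summand with $m=0$ has weight $h(j')$, which is positive unless $j'=1$. This completes the induction.

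### 2.5 Removing the simple currents

The group $\mathcal J$ grows along the chain. We now absorb almost all of it into the chiral algebra.

Take a $(P,v)$-block and a number $\gamma\equiv-6v/P\pmod1$. Add factors $SU(2)_1$ until $c\equiv\gamma\pmod4$. Every primary is uniquely $X_l\times j$ with $j\in\mathcal J_0$.

Let $Q(j)$ be the self-braiding of $j$, so that $Q(j)^4=1$ and $\theta_j=Q(j)\dim j$. There are three characters $\mathcal J_0\to\{\pm1\}$:

- the categorical dimension $\dim j$;
- the square $Q(j)^2$;
- the monodromy of $j$ with $X_1$.

Their common kernel $\mathcal K$ has index at most 8. On $\mathcal K$, the function $Q$ is a quadratic form over $\mathbb F_2$.

Let $H\subset\mathcal K$ be a maximal subgroup on which $Q=1$. Let $H^\perp\subset\mathcal J_0$ consist of the currents with trivial monodromy with $H$. By maximality, the form induced on $(H^\perp\cap\mathcal K)/H$ has no nontrivial zero. A quadratic form in three variables over $\mathbb F_2$ always has one, so this quotient has order at most 4. Since $|H^\perp\cap\mathcal K|\ge|\mathcal K|/|H|$,

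$$|\mathcal J_0|\le8|\mathcal K|\le32|H|^2 .$$

Braiding and twist are trivial on $H$. So $E=\bigoplus_{j\in H}j$ is a simple commutative algebra of dimension $|H|$. It is of CFT type by property 3, and hence is a theory.

The group $H$ acts freely on the primaries, so the primaries of $E$ are the orbits of the fields $X_l\times j$ with $j\in H^\perp$. There are $n(N+1)$ of them, where $n=|H^\perp/H|$, and $D(E)=nD_P$. Comparison with (5) gives $n=|\mathcal J_0|/|H|^2$, which divides 32. The fields $F(X_l)$ are distinct, and they keep their fusion rules and twists.

Call this theory $T(P,v,\gamma)$. It has the following properties:

- $c\equiv\gamma\pmod4$.
- It contains a closed family of $SU(2)_N$ type with $h\equiv v\Delta_l/P\pmod 1$.
- It has $n(N+1)$ primaries, with $n\mid32$.

Taking $v=q$ and $\gamma=q(3-6/P)$ **proves (B)**.

## 3 Generalized pseudoaffine theories

### 3.1 $q=2$, odd $N$

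It is well known that $\mathcal M(P,2)$ has the fusion rules of the integer spins of $SU(2)_N$ (see e.g. [18]). Let $f$ be the vector of $SO(6N-2)_1$, with $h=1/2$, and set

$$V=\mathcal M(N+2,2)\otimes SO(6N-2)_1,\qquad \hat l=\phi_{l,0}\otimes f^{\,l}.\tag{9}$$

Since $N$ is odd, the $\hat l$ are distinct and close with the rules of $SU(2)_N$. By (3), $h_{\hat l}\equiv2\Delta_l/P$. The central charge is

$$13-3P-\frac{12}{P}+(3N-1)=2\Big(3-\frac6P\Big).$$

There are $4\cdot(N+1)/2$ primaries, so the index is 2.

Suppose now that $q$ is even and the index is 1. The monodromy of $\hat N$ with $\hat l$ is

$$e\big(q(\Delta_{N-l}-\Delta_N-\Delta_l)/P\big)=e(-ql/2)=1 .$$

Rows $0$ and $N$ of $S$ are then proportional, which is impossible. **This proves (A).**

### 3.2 Dressing by $SU(2)_K\otimes Sp(2K)_1$

For the remaining cases we must shift dimensions without changing fusion coefficients. Let $X_\lambda$ be distinct primaries with the affine coefficients among themselves. Let $Y_\lambda$ be self-conjugate primaries of a second theory such that:

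- $Y_0=1$ and $Y_{\lambda^*}=Y_\lambda$;
- $Y_\nu$ occurs exactly once in $Y_\lambda\times Y_\mu$ whenever $\lambda,\mu,\nu\neq0$ and $N_{\lambda\mu}^\nu\ne0$.

Then the dressed fields $X_\lambda\otimes Y_\lambda$ again have the affine coefficients, multiplicities included. For three nonzero labels this is the second condition. If one label is $0$, it follows from the first.

A universal dressing is obtained as follows. For $n\ge3$ put $K=10n-2$ and

$$B_n=SU(2)_K\otimes Sp(2K)_1 .$$

The second factor has the fusion rules of $SU(2)_K$, with dimensions $l/2-\Delta_l/(K+2)$. The theory $B_n$ is unitary, has $(10n-1)^2$ primaries, and has $c=2K\equiv0\pmod4$. Consider its self-conjugate fields

$$b_i=(2i+4,\ 2i-6),\qquad 2n-1\le i\le3n-2 .$$

Their dimensions are

$$h(b_i)\equiv\frac{(2i+5)^2-(2i-5)^2}{40n}=\frac in\pmod 1,$$

so every multiple of $1/n$ occurs. The first labels are even and lie in $[4n+2,6n]$. The second labels are even and lie in $[4n-8,6n-10]$. For $n\ge3$, any three even labels from either interval satisfy (1) at level $K$. So all fusion coefficients among the $b_i$ equal 1.

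Dressing by $B_n$ therefore shifts the dimensions of the nonvacuum old fields by arbitrary multiples of $1/n$, provided conjugate fields receive equal shifts.

### 3.3 $SU(2)_N$, general $q$

Let $d$ and $\alpha$ be as in (C). By (B) we may assume $d>1$. Choose integers $r,t$ with

$$\alpha r+dt=1,\qquad 4\mid t,$$

which is possible because $\alpha$ is odd. Put $q'=q-rP/d$. A prime of $d$ divides $q$ but not $rP/d$, and a prime of $P/d$ does not divide $q$. Hence $q'$ is coprime to $P$.

Start from $T(P,q',\gamma)$. Its dimensions must be shifted by $(q-q')\Delta_l/P=r\Delta_l/d$.

For $l\ge1$ choose an integer $x\equiv\pm(l+1)\pmod{2d}$ in the interval

$$\big[\tfrac12(\alpha-1)d,\ \tfrac12(\alpha+1)d\big]\ \subset\ \big[\tfrac13\alpha d,\ \tfrac23\alpha d\big].$$

Let $Y_l$ be the primary of $SU(2)_{\alpha d-2}$ with label $x-1$. Any three such numbers satisfy the inequalities (1) weakly, with $P$ replaced by $\alpha d$. If $l_1+l_2+l_3$ is even, then $x_1+x_2+x_3$ is odd, which rules out equality. So the $Y_l$ form a dressing. Their dimensions are

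$$h(Y_l)=\frac{x^2-1}{4\alpha d}\equiv\frac{r\Delta_l}{d}+\frac t4\cdot\frac{x^2-1}{\alpha}\pmod1 .$$

A second dressing, by $B_\alpha$, removes the last term.

The central charge is now congruent modulo 1 to

$$-\frac{6q'}{P}-\frac6{\alpha d}=-\frac{6q}{P}-\frac{6t}{\alpha}.$$

Tensor with $T(\alpha,-t,6t/\alpha)$, using only its vacuum in the old fields. The remaining discrepancy is an integer, and it is removed by the choice of $\gamma$. The index is an integer, and it is at most

$$32\,(\alpha d-1)\,(10\alpha-1)^2\cdot32(\alpha-1)<2^{17}\alpha^4d .$$

For $q=2$ and $4\mid N$ there is a smaller dressing. Take $q'=2+P/2$, which is coprime to $P$. The required shift $-\Delta_l/2$ is $0$ for even $l$, $5/8$ for $l\equiv1\pmod 4$, and $1/8$ for $l\equiv3\pmod4$.

The theory $SO(27)_2$ has $c=26$ and 17 primaries, all self-conjugate. Its rank-nine antisymmetric tensor $\psi$ has $h=3$ and occurs once in $\psi\times\psi$. Its two spinors have $h=13/8$ and $17/8$, and $\psi$ times either spinor is the sum of both. These three fields form the required dressing, and the index is at most $32\cdot17=544$. **This proves (C).**

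### 3.4 Arbitrary $G$

Put $n=2\kappa(k+g)$, so that $h_\lambda\in\frac1n\mathbb Z$. Dress the primaries of $G_k$ by $B_n$, with shifts $(q-1)h_\lambda$. Dimensions and fusion coefficients are then correct. It remains to tensor with any theory of central charge $(q-1)c_G$ mod 4.

One choice is $r\geq0$ copies of $G_k$, with $r\equiv q-1\pmod{4(k+g)}$. The result is unitary.

For a smaller choice write $(q-1)c_G=-6v/P'$, with $v/P'$ in lowest terms. Then $P'$ divides $6(k+g)$. If $P'\ge3$, use $T(P',v,-6v/P')$. Otherwise $(q-1)c_G$ is an integer, and at most three copies of $SU(2)_1$ suffice. In both cases the factor has fewer than $192(k+g)$ primaries. The index is less than

$$100n^2\cdot192(k+g)<10^5\kappa^2(k+g)^3 .$$

**This proves (D).**

## 4 Allowed levels without a theory of index one

Let $P\ge5$ be odd. Suppose the whole spectrum $X_0,\dots,X_N$ of a theory has the fusion rules of $SU(2)_N$. In this section $h_l$ is the lowest weight of $X_l$. Assume that

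$$h_2\equiv\eta/P\pmod 1,\qquad\eta=\pm1 .$$

This holds for a theory of index one when $2q\equiv\eta\pmod P$. We compute the smallest dimension exactly.

### 4.1 The field of lowest dimension

We use an argument of Gannon [16]. Let $n_m$ be the dimension of the lowest weight space of $X_m$. Let $t\to\infty$ in $\chi_l(i/t)=\sum_mS_{lm}\chi_m(it)$. The left side is positive, so the vector

$$u_l=\sum_{m:\ h_m\ \text{minimal}}S_{lm}\,n_m$$

is nonnegative. It is nonzero because $S$ is invertible.

The columns of $S$ are orthogonal eigenvectors of the fusion matrix of $X_1$. Let $o$ label the column with eigenvalue $2\cos(\pi/P)$. It is proportional to a positive vector, so it is not orthogonal to $u$. Hence $h_o$ is minimal.

By (4), $A^{4(o+1)}=e(\pm1/P)$. Squaring and using $A^8=e(\eta/P)$ gives $o+1\equiv\pm2\pmod P$. Thus $o=1$ or $o=N-1$. In both cases

$$X_o\times X_o=1+X_2,\qquad h_o\le0,\qquad h_o\le h_2 .\tag{10}$$

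### 4.2 Its four-point function

The next step is the Wronskian method of [17]. Choose lowest weight vectors $\varphi,\varphi'$ of $X_o$ with nonzero pairing. Each element of the two-dimensional space of four-point blocks defines a function

$$f(z)=\langle\varphi(\infty)\,\varphi'(1)\,\varphi(z)\,\varphi'(0)\rangle .$$

Because the theory is of CFT type, the vacuum block begins with a nonzero multiple of $z^{-2h_o}$. So the map from blocks to functions is not zero.

Its kernel is invariant under monodromy. Since $\theta_2\ne1$, the monodromies around $0$ and $1$ generate the rank-one projectors $p_0,p_1$ onto the two vacuum channels. These satisfy

$$\mathrm{tr}(p_0p_1)=(\dim X_o)^{-2}=(A^2+A^{-2})^{-2}.$$

This is not 0, and it is not 1 because $P\neq3$. A common invariant line would make both projectors triangular and force the trace to be 0 or 1. Hence the kernel vanishes, and the Wronskian $\mathcal W$ of the two functions is nonzero.

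At $z=0$ and at $z=1$ the exponents are $-2h_o$ and $h_2-2h_o$, up to nonnegative integers. Therefore

$$\mathcal W=\big(z(1-z)\big)^{h_2-4h_o-1}R(z),$$

with $R$ entire. At infinity the blocks behave as $z^0$ and $z^{-h_2}$ times power series in $1/z$. So $\mathcal W$ is $z^{-h_2-1}$ times such a series. It follows that $R$ is a nonzero polynomial and that

$$\nu=8h_o-3h_2+1\quad\text{is a nonnegative integer.}\tag{11}$$

Together, (10) and (11) give $-1/5\le h_2\le1/3$. Hence $h_2=\eta/P$ and $\nu\le1$. By (4), $4Ph_o$ is an integer, which excludes $\nu=1$. We conclude that

$$h_2=\frac\eta P,\qquad h_o=\frac{3\eta-P}{8P}.\tag{12}$$

### 4.3 The contradiction

If $P\equiv-\eta\pmod8$, then (12) gives $\theta_o^P=-1$.

- For $o=N-1$ the label is even, so (4) gives $\theta_o^P=1$.
- For $o=1$ we get $A^{6P}=1$, hence $A^{2P}=1$. The monodromy $A^{-2Pl}$ of $X_N$ with every $X_l$ is then trivial, and $S$ is singular.

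Both cases are impossible. **This proves (E).** The hypothesis involves only $\theta_2=A^8$, so no other ribbon structure on the same braided category avoids it.

Equation (12) also shows that the reverse of the Lee–Yang category belongs to no theory. Such a theory would have one nontrivial primary $\tau$, with $\tau\times\tau=1+\tau$ and $h_\tau\equiv1/5$. Its product with $SU(2)_1$ satisfies our assumptions with $P=5$ and $\eta=1$. Then $h_\tau=1/5$, so no dimension is negative, while (12) requires $h_o=-1/20$. The question of reversing module categories raised in [8] thus has a negative answer in the strongly rational class.

## 5 Spectra for small $N$

The tables give the full spectra of the optimal theories (9). Old fields are marked by their labels.

$N=3$: $\mathcal M(5,2)\otimes SO(16)_1$, with $c=18/5$.

| | $1$ | $f$ | each of the two spinors |
|---|---|---|---|
| $\phi_{0,0}$ | $0\ (\hat0)$ | $1/2\ (\hat3)$ | $1$ |
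| $\phi_{1,0}$ | $-1/5\ (\hat2)$ | $3/10\ (\hat1)$ | $4/5$ |

$N=5$: $\mathcal M(7,2)\otimes SO(28)_1$, with $c=30/7$.

| | $1$ | $f$ | each of the two spinors |
|---|---|---|---|
| $\phi_{0,0}$ | $0\ (\hat0)$ | $1/2\ (\hat5)$ | $7/4$ |
| $\phi_{1,0}$ | $-2/7\ (\hat4)$ | $3/14\ (\hat1)$ | $41/28$ |
| $\phi_{2,0}$ | $-3/7\ (\hat2)$ | $1/14\ (\hat3)$ | $37/28$ |

These theories have 8 and 12 primaries. For comparison, [4] lists 36 primaries for $N=3$ and quotes index 16 for $N=5$.

## 6 Conclusions

Generalized pseudoaffine theories exist for every group, level and multiplier, and they can be chosen unitary. For $SU(2)_N$ with $q$ coprime to $N+2$, the least index is bounded by an absolute constant. The best such constant lies between 2 and 32, even if $q$ is restricted to allowed values. For $q=2$ and odd $N$ the minimization problem of [4] is solved exactly.

Three questions remain open.

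- We do not know whether the factor $d$ in (C) is needed. For even $N$ and $q=2$ our gain is asymptotic, and when $N+2$ is a power of two the bound has only the order of the tensor square.
- We do not know the least index among unitary theories.
- We have not obtained a level-independent bound for groups of higher rank.

## References

[1] D. Gepner, *Foundations of rational quantum field theory, I*, hep-th/9211100.

[2] E. Baver, D. Gepner and U. Gürsoy, Nucl. Phys. B557 (1999) 505; B561 (1999) 473.

[3] D. Gepner, Nucl. Phys. B561 (1999) 467.

[4] D. Gepner and D. Kerner, *Pseudoconformal field theory at the "wrong level"*, hep-th/0010224.

[5] J. A. Harvey and Y. Wu, arXiv:1804.06860; Z. Duan, K. Lee and K. Sun, arXiv:2206.07478.

[6] T. Creutzig, T. Gannon and J. Yang, *Classification and VOA reconstruction of braided fusion categories of type $\mathfrak{sl}_N$*, arXiv:2611.41450.

[7] B. Li and J. Liu, *VOA realization of modular subcategories and a ribbon obstruction*, arXiv:2612.17002.

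[8] C. Dong, B. Li, L. Ren and Y. Wang, *Reverse module categories of vertex operator algebras*, arXiv:2610.26907.

[9] B. Feigin and S. Gukov, *VOA[$M_4$]*, arXiv:1806.02470.

[10] T. Arakawa, T. Creutzig and B. Feigin, *Urod algebras and translation of W-algebras*, arXiv:2010.02427.

[11] Y.-Z. Huang, Commun. Contemp. Math. 7 (2005) 375; 10 (2008) 871.

[12] W. Wang, Int. Math. Res. Not. (1993) 197; P. Di Francesco, P. Mathieu and D. Sénéchal, *Conformal Field Theory*, Springer, 1997.

[13] J. Fröhlich and T. Kerler, Lecture Notes in Math. 1542, Springer, 1993; D. Kazhdan and H. Wenzl, *Reconstructing monoidal categories*, Adv. Soviet Math. 16 (1993) 111.

[14] Y.-Z. Huang, A. Kirillov and J. Lepowsky, Commun. Math. Phys. 337 (2015) 1143; T. Creutzig, S. Kanade and R. McRae, arXiv:1705.05017; R. McRae, Lett. Math. Phys. 112 (2022) 25; A. Davydov, M. Müger, D. Nikshych and V. Ostrik, J. reine angew. Math. 677 (2013) 135.

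[15] T. Creutzig, S. Kanade and R. McRae, *Gluing vertex algebras*, arXiv:1906.00119.

[16] T. Gannon, *Comments on nonunitary conformal field theories*, hep-th/0305070.

[17] C. Vafa, Phys. Lett. B206 (1988) 421; S. Mathur, S. Mukhi and A. Sen, Nucl. Phys. B312 (1989) 15; P. Christe and F. Ravanini, Phys. Lett. B217 (1989) 252.

[18] D. Gepner, *Galois groups in rational conformal field theory*, hep-th/0606081.
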